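# A short proof of the random singularity spectrum theorem of Barral, Fournier, Jaffard and Seuret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Fournier, Jaffard and Seuret determined the singularity spectrum of an increasing pure jump Markov process whose jump index depends on its position. Their proof and its later extensions rest on the localized Jarník–Besicovitch theorem of Barral and Seuret. We give a short, self-contained proof of the full result. It uses no ubiquity theorem, no regularity theory of Lévy processes, and no formula for the Hölder exponent at every point. Probability enters only through one expectation and one application of the first Borel–Cantelli lemma.

## 1. Introduction

### 1.1. The theorem

Let $\varepsilon>0$, and let $\gamma:[0,\infty)\to[\varepsilon,1-\varepsilon]$ be Lipschitz and strictly increasing. Take a Poisson point process on $(0,\infty)\times(0,1)$ with intensity $ds\,\lambda^{-2}d\lambda$. Almost surely its points have distinct first coordinates, so we write it as $\{(s,\lambda_s):s\in J\}$, with $J$ countable.

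The process of [1] is the adapted càdlàg solution of
$$
M_t=\sum_{s\in J,\ s\le t}\lambda_s^{1/\gamma(M_{s-})}. \tag{1}
$$
This is the defining equation of [1] after the substitution $\lambda=1/(1+z)$. The solution, obtained by the usual Picard iteration, is a Markov process with generator
$$
\mathcal L\phi(y)=\int_0^1[\phi(y+u)-\phi(y)]\,\gamma(y)u^{-1-\gamma(y)}\,du .
$$
We use nothing about $M$ except that it is finite and satisfies (1). Put
$$g(t)=\gamma(M_t).$$
Then $J$ is the set of jump times of $M$, and $\Delta M_s=\lambda_s^{1/g(s-)}$ for $s\in J$. The function $g$ is càdlàg and is continuous at every $t\notin J$.

For $\alpha>0$, write $M\in C^\alpha(t)$ if there are a constant $C$ and a polynomial $R$ of degree less than $\alpha$ such that $|M_u-R(u)|\le C|u-t|^\alpha$ for all $u$ near $t$. The Hölder exponent $h_M(t)$ is the supremum of these $\alpha$, or $0$ if there are none. Let $\dim$ denote Hausdorff dimension, with $\dim\emptyset=-\infty$, and let $B(t,r)=(t-r,t+r)$. Define
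$$
E_h=\{t>0:h_M(t)=h\},\qquad D_M(I,h)=\dim(E_h\cap I),\qquad D_M(t,h)=\lim_{r\to0}D_M(B(t,r),h).
$$

**Theorem 1** (Barral, Fournier, Jaffard, Seuret [1]). *Almost surely, the following hold for all $h\ge0$.*

*(i) For every $t>0$,*
$$
D_M(t,h)=\begin{cases}
h\,g(t)&\text{if } h<1/g(t),\\
h\,g(t-)&\text{if } 1/g(t)\le h\le 1/g(t-),\\
-\infty&\text{if } h>1/g(t-).
\end{cases}
$$
*In particular, for $t\notin J$ it equals $h\,g(t)$ if $h\le1/g(t)$, and $-\infty$ otherwise.*

*(ii) For every interval $I=(a,b)\subset(0,\infty)$, with the convention $\sup\emptyset=-\infty$,*
$$
\begin{aligned}
D_M(I,h)&=\sup\{h\,g(t):t\in I,\ h\,g(t)<1\}\\
&=\sup\{h\,g(s-):s\in J\cap I,\ h\,g(s-)<1\}.
\end{aligned}
$$

### 1.2. Previous proofs

The proof in [1] studies the rate $\delta_t$ at which $t$ is approximated by the Poisson points. It has four parts.

1. Shepp's covering theorem [9] gives $\delta_t\ge1$ for all $t$.
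2. A coupling with a family of subordinators, together with Jaffard's determination of the exponents of Lévy processes [7], gives $h_M(t)=1/(\delta_t\,g(t))$ for $t\notin J$.
3. The localized Jarník–Besicovitch theorem, the main result of the separate paper [2], gives the dimension of the set where $\delta_t$ equals a prescribed function of $t$.
4. The hypotheses of that theorem are verified for the Poisson process. Weak redundancy is quoted from earlier work, and a fine non-overlapping condition (C) is proved in Section 6 of [1].

Yang [10] extended the result to general jump diffusions. He replaces the coupling by increment estimates, but still uses the theorem of [2]. Le Guével and Lévy Véhel [8] also use that theorem for multistable processes. Theorem 1 is reviewed in [3]. I know of no earlier proof that avoids [2].

### 1.3. What is new

The contribution of this paper is a proof that dispenses with all four parts. We prove the following statement directly, and Theorem 1 follows by taking $f=hg$.

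**Theorem 2.** *Almost surely, for every nonempty open interval $U\subset(0,\infty)$ and every function $f:U\to(0,1]$ that is continuous at each point of $U\setminus J$,*
$$
\dim\{t\in U: g(t)h_M(t)=f(t)\}=\sup_{U\setminus J}f .
$$

For a locally finite Borel measure $\mu$ on $\mathbb R$, the lower local dimension is
$$
d_\mu(t)=\liminf_{r\to0}\frac{\log\mu(B(t,r))}{\log r}\in[0,\infty].
$$
We use an explicit atomic measure $\nu$ on the jump times and a measure $\mu$ on a Cantor set. The proof is the chain
$$
f\ \le\ d_\mu\ \le\ d_\nu\ \le\ g\,h_M\ \le\ f\qquad \mu\text{-almost everywhere.} \tag{2}
$$
The second inequality holds for any two measures. The third is subadditivity of $x\mapsto x^p$. The first and last come from the construction of $\mu$.

The main difficulty in [2] is to keep the Cantor set away from points that are approximated too well. This is the purpose of condition (C). Our construction avoids nothing, because (2) shows that the unwanted points have measure zero.

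**Credit.** For a constant rate, discarding the points that are approximated too well as a null set is classical; see [7] and the introduction of [2]. The chain (2) makes this idea work for a variable rate. Cantor constructions with widely separated scales go back to Jarník and Besicovitch. A Borel–Cantelli argument like Lemma 1(b) appears in [8]. Lemma 2 is textbook material [5]. The use of $p$-th powers of jumps goes back at least to [4], and the observation that nearby jumps bound the Hölder exponent is Jaffard's [6].

All of these steps are proved below. Apart from basic measure theory, including weak compactness of the probability measures on a compact interval, we quote only the elementary $5r$-covering lemma: a family of intervals of bounded lengths has a countable disjoint subfamily whose fivefold enlargements cover its union. Intervals always have positive length, and $|P|$ denotes the length of $P$.

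## 2. Preliminaries

Put $w(\lambda)=\lambda/(1+\log^2\lambda)$, and let $\nu$ be the measure with an atom of mass $w(\lambda_s)$ at each $s\in J$:
$$
\nu(A)=\sum_{s\in J\cap A}w(\lambda_s).
$$

**Lemma 1.** *Almost surely:*

*(a) $\nu$ is finite on bounded sets.*

*(b) For all $q>1$ and $T>0$, every sufficiently short compact interval $P\subset[0,T]$ contains some $s\in J$ with $\lambda_s\ge|P|^q$.*

*Proof.* (a) We have
$$\mathbb E\,\nu([0,T])=T\int_0^1\frac{d\lambda}{\lambda(1+\log^2\lambda)}=\frac{\pi T}{2}.$$

(b) Let $p>1$ be rational. The probability that $[i/n,(i+1)/n]$ contains no $s\in J$ with $\lambda_s\ge n^{-p}$ is $\exp(-(n^p-1)/n)$. These probabilities are summable over $n\ge1$ and $0\le i<n^2$. So almost surely, for every rational $p>1$ and all large $n$, each of these $n^2$ intervals contains such an $s$.

Given $q$, choose a rational $p\in(1,q)$. For $P\subset[0,T]$ put $n=\lceil2/|P|\rceil$. If $P$ is short enough, it contains one of the $n^2$ intervals, and $n^{-p}\ge|P|^q$. ∎

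**From now on we fix an outcome for which (1) and the conclusions of Lemma 1 hold.** The rest of the proof is deterministic, so its conclusions hold simultaneously for all $h$, $t$, $I$, $U$ and $f$. By Lemma 1(b), $J$ is dense in $(0,\infty)$. Hence $M$ and $g$ are strictly increasing.

**Lemma 2.** *Let $\mu,\mu'$ be locally finite Borel measures on $\mathbb R$.*

*(a) For $\beta\ge0$, we have $\dim\{d_\mu\le\beta\}\le\beta$.*

*(b) If $d_\mu\ge\beta>0$ on a set $A$ that is not $\mu$-null, then $\dim A\ge\beta$.*

*(c) We have $d_\mu\le d_{\mu'}$ at $\mu$-almost every point.*

*Proof.* (a) Let $A$ be a bounded subset of $\{d_\mu\le\beta\}$, let $\alpha>\beta$, and let $0<\rho<1$. Each $t\in A$ has a radius $r<\rho$ with $\mu(B(t,r))\ge r^\alpha$. Choose disjoint intervals $B(t_i,r_i)$ of this kind such that the $B(t_i,5r_i)$ cover $A$. Then
$$\sum_i(10r_i)^\alpha\le10^\alpha\mu\big(A+(-1,1)\big).$$
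This bound is finite and independent of $\rho$, so $\dim A\le\alpha$.

(b) Let $0<\alpha<\beta$. The set $A$ is the union of the sets
$$A_m=\{t\in A:\mu(B(t,r))\le r^\alpha\text{ for all }r\le1/m\},$$
so some $A_m$ has outer measure $\mu^*(A_m)>0$. Any set $V$ of diameter less than $1/m$ that meets $A_m$ satisfies $\mu^*(V)\le(\operatorname{diam}V)^\alpha$. Hence $\mathcal H^\alpha(A_m)\ge\mu^*(A_m)>0$, and $\dim A\ge\alpha$.

(c) For rationals $0<\alpha<\beta$, the set $\{d_{\mu'}\le\alpha,\ d_\mu\ge\beta\}$ has dimension at most $\alpha$ by (a). It is therefore $\mu$-null by (b). These sets cover $\{d_{\mu'}<d_\mu\}$. ∎

## 3. Two bounds on the Hölder exponent

**Lemma 3.** *For every $t>0$, we have $d_\nu(t)\le g(t)h_M(t)$.*

*Proof.* If $t\in J$, then $t$ is an atom of $\nu$, so $d_\nu(t)=0$.

Let $t\notin J$. Choose $p\in(g(t),1)$ and $q\in(1,p/g(t))$. For $s\in J$ near $t$ we have $p/g(s-)\ge q$, and so
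$$(\Delta M_s)^p\le\lambda_s^q\le C\,w(\lambda_s),$$
where $C$ depends only on $q$. By (1) and the subadditivity of $x\mapsto x^p$, for $u\ne t$ near $t$,
$$
|M_u-M_t|^p\le\sum_{s\in J\cap B(t,2|u-t|)}(\Delta M_s)^p\le C\,\nu\big(B(t,2|u-t|)\big).
$$
If $0<\beta<d_\nu(t)$, the right side is $O(|u-t|^\beta)$, so $h_M(t)\ge\beta/p$. Let $p\downarrow g(t)$ and $\beta\uparrow d_\nu(t)$. ∎

For each compact interval $P\subset(0,\infty)$, choose a point $s_P\in J\cap P$ at which $\lambda_s$ is largest. Such a point exists: $J\cap P$ is nonempty, and by Lemma 1(a) only finitely many of its marks $\lambda_s$ exceed any given positive number.

**Lemma 4.** *(a) We have $h_M=0$ on $J$.*

*(b) Let $t\notin J$, and let $P_k\subset(0,\infty)$ be compact intervals containing $t$, with $|P_k|\to0$. Suppose that $|t-s_{P_k}|\le|P_k|^{1/\theta_k}$, where $\theta_k\to\theta\in(0,1]$. Then $g(t)h_M(t)\le\theta$.*

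*(c) For every $t>0$, we have $g(t)h_M(t)\le1$.*

*Proof.* Suppose that $M\in C^\alpha(t)$, with constant $C$. Polynomials are continuous, so
$$\Delta M_s\le2C|s-t|^\alpha\quad\text{for all }s\text{ near }t.$$
Taking $s=t$ proves (a).

For (b), let $q>1$ and write $s_k=s_{P_k}$. By Lemma 1(b), for large $k$,
$$
|P_k|^{q/g(s_k-)}\le\Delta M_{s_k}\le2C\,|P_k|^{\alpha/\theta_k}.
$$
Since $|P_k|\to0$ and $g(s_k-)\to g(t)$, this forces $q/g(t)\ge\alpha/\theta$. Let $q\downarrow1$ and take the supremum over $\alpha$.

For (c), use (a) if $t\in J$. Otherwise apply (b) with $\theta_k=1$ and any compact intervals shrinking to $t$. ∎

## 4. The Cantor measure

**Lemma 5.** *Let $Q\subset(0,\infty)$ be a compact interval. Let $f:Q\to(0,1]$ be continuous at each point of $Q\setminus J$, with $\inf_Qf>0$. Then there is a probability measure $\mu$ on $Q$ such that*
$$
g\,h_M\le f\le d_\mu\qquad\mu\text{-almost everywhere.}
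$$

*Proof.* **Construction.** Let $K_0=Q$, and let $\mu_0$ be the uniform probability measure on $Q$. Suppose that $K_{k-1}$ is a finite union of compact intervals, and that $\mu_{k-1}$ is a probability measure on $K_{k-1}$ whose density is bounded by some constant $C_k$.

Cut $K_{k-1}$ into finitely many compact intervals $P$ with disjoint interiors and lengths
$$|P|\le e^{-k-C_k}.$$
Call them the *pieces* of step $k$. For each piece put $f_P=\sup_Pf$, and choose a compact interval $P^*$ with
$$
s_P\in P^*\subset P,\qquad|P^*|=|P|^{1/f_P}.
$$
This is possible because $|P|<1$ and $f_P\le1$. Let $K_k$ be the union of the intervals $P^*$. Define $\mu_k$ by spreading the mass $\mu_{k-1}(P)$ uniformly over $P^*$, for each piece $P$. Then $\mu_k$ is a probability measure on $K_k$ with bounded density, so the construction continues.

Let $\mu$ be any weak limit point of $(\mu_k)$. The sets $K_k$ are compact and decreasing, so $\mu$ is carried by $K=\bigcap_kK_k$.

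**Mass estimate.** Let $\beta,\eta>0$, and let $B$ be a bounded open interval such that $f\ge\beta+\eta$ on $B\cap Q$. We claim that
$$
\mu(B)\le\frac{|B|}{|Q|}+\frac{2}{\eta^2}\,|B|^\beta. \tag{3}
$$

Step $k$ moves mass only within pieces. So the mass of $B$ can change only through pieces that meet $B$ without being contained in it, and there are at most two of these. For such a piece $P$ we have $\beta+\eta\le f_P\le1$. Hence $\beta<1$ and $1-\beta/f_P\ge\eta$. Using $\min(1,x)\le x^\beta$, we get
$$
\mu_k(B\cap P)\le C_k|P|\min\Big(1,\frac{|B|}{|P^*|}\Big)
\le C_k|P|^{1-\beta/f_P}|B|^\beta\le C_k|P|^\eta|B|^\beta .
$$
Moreover, $C_k|P|^\eta\le C_ke^{-\eta C_k}e^{-\eta k}\le\eta^{-1}e^{-\eta k}$. Therefore
$$
\mu_k(B)\le\mu_{k-1}(B)+2\eta^{-1}e^{-\eta k}|B|^\beta .
$$
Now sum over $k$, using $\mu_0(B)\le|B|/|Q|$ and $\sum_{k\ge1}e^{-\eta k}\le1/\eta$. Since $B$ is open, $\mu(B)\le\sup_k\mu_k(B)$, and (3) follows.

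**Conclusion.** Taking $\beta=\eta=\frac12\inf_Qf$ in (3) shows that $\mu$ has no atoms. Hence $\mu(K\setminus J)=1$. Fix $t\in K\setminus J$, so that $f$ is continuous at $t$.

If $0<\beta<f(t)$, choose $\eta>0$ with $\beta+\eta<f(t)$. Then (3) applies to $B(t,r)$ for all small $r$, and gives $d_\mu(t)\ge\beta$. Thus $d_\mu(t)\ge f(t)$.

For each $k$, the point $t$ lies in $P_k^*$ for some piece $P_k$ of step $k$. Then $|t-s_{P_k}|\le|P_k|^{1/f_{P_k}}$, while $|P_k|\to0$ and $f_{P_k}\to f(t)$. Lemma 4(b) gives $g(t)h_M(t)\le f(t)$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Let $A=\{t\in U:g(t)h_M(t)=f(t)\}$ and $\sigma=\sup_{U\setminus J}f$.

Since $f>0$, Lemma 4(a) shows that $A\cap J=\emptyset$. So $d_\nu\le\sigma$ on $A$ by Lemma 3, and $\dim A\le\sigma$ by Lemma 2(a).

Conversely, let $0<\beta<\sigma$. The function $f$ exceeds $\beta$ at one of its continuity points, and hence on some compact interval $Q\subset U$. Take the measure $\mu$ of Lemma 5 on $Q$. Lemmas 5, 2(c), 3 and 5, in that order, give
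$$
f\le d_\mu\le d_\nu\le g\,h_M\le f\qquad\mu\text{-almost everywhere.}
$$
So $\mu$-almost every $t$ belongs to $A$ and satisfies $d_\mu(t)\ge\beta$. By Lemma 2(b), $\dim A\ge\beta$. Let $\beta\uparrow\sigma$. ∎

**Proof of Theorem 1(ii).** First let $h=0$. Lemmas 4(a) and 3 give
$$\emptyset\ne J\cap I\subset E_0\cap I\subset\{d_\nu=0\}.$$
So $D_M(I,0)=0$ by Lemma 2(a), and both suprema in (ii) are also $0$.

Now let $h>0$, and put
$$U=\{t\in I:h\,g(t)<1\}.$$
Since $g$ is increasing and right-continuous, $U$ is either empty or an open interval $(a,c)$. If $t\in E_h\cap I$, then $h\,g(t)\le1$ by Lemma 4(c), so $(a,t)\subset U$ because $g$ is strictly increasing.

Thus, if $U$ is empty, so is $E_h\cap I$. If $U=(a,c)$, then $E_h\cap I$ has at most one point outside $U$, namely $c$. In that case Theorem 2 with $f=hg$ gives
$$
D_M(I,h)=\sup_{U\setminus J}hg=\sup_Uhg .
$$
The last equality holds because $g$ is increasing, $U$ is open and $J$ is countable. This proves the first formula.

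It remains to compare the two suprema. If $t\in U$, there is some $s\in J\cap U$ with $s>t$, and then $h\,g(t)\le h\,g(s-)<1$. Conversely, if $s\in J\cap I$ and $h\,g(s-)<1$, then $(a,s)\subset U$, so $h\,g(s-)\le\sup_Uhg$. Hence the suprema are equal. ∎

**Proof of Theorem 1(i).** By (ii), for $0<r<t$,
$$
D_M(B(t,r),h)=\sup_{U_r}hg,\qquad\text{where }U_r=\{u\in B(t,r):h\,g(u)<1\}.
$$
Recall that $g$ is càdlàg and strictly increasing.

- If $h\,g(t)<1$, then $U_r=B(t,r)$ for small $r$, and the supremum tends to $h\,g(t)$.
- If $h\,g(t-)\le1\le h\,g(t)$, then $U_r=(t-r,t)$, and the supremum equals $h\,g(t-)$.
- If $h\,g(t-)>1$, then $U_r$ is empty for small $r$, and the supremum is $-\infty$. ∎

## 6. Remarks

**The companion statements of [1].** Three further properties are listed after the main theorem in [1], and they follow at once.

- The bound $h_M\le1/g$ is Lemma 4(c).
- Theorem 2 with $f\equiv\kappa\in(0,1)$ gives $\dim\{t:h_M(t)=\kappa/g(t)\}=\kappa$.
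- When $\mu$ is Lebesgue measure, Lemmas 2(c), 3 and 4(c) give $1=d_\mu\le d_\nu\le g\,h_M\le1$ almost everywhere on $(0,\infty)$. So $h_M(t)=1/g(t)$ for almost every $t$.

**The hypotheses used.** The Lipschitz condition serves only to construct $M$. The monotonicity of $\gamma$ serves only to pass from Theorem 2 to Theorem 1. Thus Theorem 2 holds, with the same proof, for every continuous $\gamma:[0,\infty)\to(0,1)$ and every finite solution of (1).
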